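\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
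\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\hol}{\Hom(\pi_1(\Si),G)}
\newcommand{\holA}{\Hom(\pi_1(\Si),U(A))}

\begin{document}

\title[Surface group representations in infinite rank]{Connected Components and Homotopy Type of Spaces of Surface Group Representations in Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components and the weak homotopy type of the space of representations of a closed surface group of negative Euler characteristic in the unitary group of a $C^*$-algebra. The algebras considered include all infinite-dimensional unital stably finite classifiable ones, and the answer is given by $K$-theory and traces. The proof rests on a theorem about compact Lie groups: the map defined by the surface relation lifts families whose dimension is at most a fixed multiple of the rank, with estimates independent of the group. It also follows that the representation varieties of compact semisimple groups are locally path connected uniformly in the group.
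\end{abstract}

\maketitle

\section{Introduction}

Let $\Si$ be a closed connected surface. W.~Goldman \cite{G} conjectured, and J.~Li \cite{Li} proved, that if $\Si$ is orientable of genus at least two and $G$ is connected complex semisimple, then the components of $\hol$ are classified by the topological type of the associated bundle. N.-K.~Ho and C.-C.~M.~Liu \cite{HL1} gave the classification for compact connected $G$. Apart from a few surfaces of low genus, a bundle over an orientable surface is flat exactly when its class in $\pi_1(G)$ is torsion, every bundle over a nonorientable surface is flat, and each flat bundle accounts for one component. For $G=U(n)$, D.~Ramras \cite{Ra} used Yang--Mills theory \cite{AB,HL2} to show that the classifying map
\begin{equation}\label{eq:B}
\hol\longrightarrow \Map_*(\Si,BG)
\end{equation}
is also an isomorphism on higher homotopy groups, in a range that grows with $n$.

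Our first goal is to prove these statements, in all degrees, for infinite-dimensional unitary groups. Let $A$ be a unital $C^*$-algebra, and give $U(A)$ the norm topology. We call $A$ \emph{admissible} if it has no finite-dimensional representation and is an inductive limit of noncommutative CW complexes of bounded dimension (Definition \ref{df:adm}). The UHF algebras, the irrational rotation algebras and the Jiang--Su algebra $\mathcal Z$ are admissible. So are the stably finite models of the classification program \cite{El,GLN}. By the classification theorem (see \cite{Wh}), the class therefore contains every unital, separable, simple, nuclear, stably finite, $\mathcal Z$-stable algebra satisfying the UCT. Simplicity plays no role in what follows. Put
$$
\Inf(A)=\{x\in K_0(A)\mid \tau_*(x)=0 \text{ for every tracial state }\tau\}.
$$

\begin{thm}\label{thm:or}
Let $\Si$ be closed and orientable of genus $\ell\ge2$, and let $A$ be admissible. For $G=U(A)$, the map \eqref{eq:B} is a weak homotopy equivalence onto a union of components. There is a bijection
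$$
\pi_0(\holA)\to K_1(A)^{2\ell}\times\Inf(A),
$$
and for $k\ge1$ the $k$-th homotopy group of each component is $K_{k+1}(A)^{2\ell}\oplus K_k(A)$.
\end{thm}

\begin{thm}\label{thm:nonor}
Let $\Si$ be the connected sum of $M\ge3$ real projective planes, and let $A$ be admissible. For $G=U(A)$, the map \eqref{eq:B} is a weak homotopy equivalence. For all $k\geq0$ we have
$$
\pi_k(\holA)\cong K_{k+1}(A)^{M-1}\times K_k(A;\Z/2\Z).
$$
\end{thm}

Equivalently, unital $*$-homomorphisms $C^*(\pi_1(\Si))\to A$ are classified up to homotopy by $K$-theory. The group $\Inf(A)$ takes over the role of the torsion subgroup in \cite{HL1}. For orientable $\Si$, the space $\holA$ is connected when $A$ is UHF or $\mathcal Z$, and its components form $\Z^{4\ell}$ when $A$ is an irrational rotation algebra. For $A=C(S^2)\otimes M_{2^\infty}$ they form $\Z[1/2]$, so flat bundles can have degree of infinite order. For nonorientable $\Si$, there are two components when $A=\mathcal Z$, as for $U(n)$, and one when $A=M_{2^\infty}$.

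These theorems are not limits of the results of \cite{HL1,Ra}. A representation in $U(A)$ only gives families of approximate representations in the groups $U(n)$, and these families must be corrected with estimates independent of $n$. Our second goal is to prove such estimates. Write $\pi_1(\Si)=\langle x_1,\dots,x_M\mid w\rangle$, where $M=2-\chi(\Si)\ge3$ and
\begin{equation}\label{eq:w}
w=[x_1,x_2]\cdots[x_{M-1},x_M]\qquad\text{or}\qquad w=[x_1,x_2]\,x_3^2\cdots x_M^2 .
\end{equation}
Let $\Phi:G^M\to G$ be the map defined by $w$, so that $\hol=\Phi^{-1}(e)$. For compact semisimple $G$, let $d$ be the bi-invariant length metric on $G$ defined by the operator norm of $\ad\xi$, $\xi\in\fg$. On a power of $G$ we add the distances of the coordinates.

\begin{thm}\label{thm:lift}
There are constants $c,C,\delta_0>0$, independent of all the data below, with the following property. Let $\chi(\Si)<0$, let $G$ be a compact connected simple Lie group with dual Coxeter number $h$, and let $(K,L)$ be a finite simplicial pair with $\dim K+2\le ch$. Let $X:K\to G^M$ and $z:K\to G$ be continuous maps such that
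$$
\Phi\circ X=z\ \text{ on }L,\qquad d(\Phi\circ X,z)\le\delta\le\delta_0\ \text{ on }K.
$$
Then there is a continuous map $Y:K\to G^M$ such that
$$
\Phi\circ Y=z,\qquad Y=X\ \text{ on }L,\qquad d(X,Y)\le C\sqrt\delta .
$$
\end{thm}

Recall that $h=n$ for $SU(n)$. Our value of $c$ is not explicit, so the theorem concerns the classical groups of large rank. The exponent $1/2$ is optimal, since for orientable $\Si$ the differential of $\Phi$ vanishes at the trivial representation. Despite its critical points, $\Phi$ behaves like a fibration in a growing range of dimensions.

\begin{cor}\label{cor:hlp}
If $\dim K+3\le ch$, then $\Phi$ has the homotopy lifting property with respect to $(K,L)$.
\end{cor}

Theorem \ref{thm:lift} and Corollary \ref{cor:hlp} remain true when $\Phi$ is multiplied by variables ranging over prescribed conjugacy classes, as in \cite{HL1}. The results of \cite{HL1} rest on the connectedness of the fibers of $\Phi$ \cite{AMM}. Theorem \ref{thm:lift} gives a local and uniform counterpart of this fact.

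\begin{thm}\label{thm:lc}
Let $\chi(\Si)<0$.
\begin{enumerate}
\item There are constants $C',\varepsilon_0>0$, independent of all the data, such that if $G$ is simple, $z\in G$ and $k+3\le ch$, then every map $S^k\to\Phi^{-1}(z)$ of diameter $\varepsilon\le\varepsilon_0$ extends to a map $D^{k+1}\to\Phi^{-1}(z)$ of diameter at most $C'\varepsilon$.
\item For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $\Si$, such that for every compact connected semisimple $G$, any two points of $\hol$ at distance less than $\delta$ are joined in $\hol$ by a path of diameter less than $\varepsilon$.
\end{enumerate}
\end{thm}

The correction of a single approximate representation is a problem going back to Voiculescu \cite{Vo} and Kazhdan \cite{Ka}. For the torus and the Klein bottle it is solved in \cite{GL,ELP1,ELP2}. The closest earlier work in higher genus is that of Willett \cite{Wi}, who proves correction and $K$-theoretic uniqueness theorems after adding an auxiliary representation of uncontrolled size. We add no summand, and our concern is with families and with the topology of the space of solutions.

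The proofs use Morse theory for the sum of a smoothed defect and a smoothed distance to the starting point. The main step is to show that a critical point with large defect has index at least a fixed multiple of $h$. Several ideas behind this are borrowed. The growth of indices with the rank is modelled on \cite{AB}, and the use of an index to prove openness is familiar in control theory \cite{AS}. Random perturbations were used to obtain dimension-free bounds for a moment map in \cite{KLLR}, and Gaussian smoothing of a norm is standard in convex optimization. Lemma \ref{lm:sign} is an elementary form of the $L^2$-signature theorem, and Lemma \ref{lm:abs} is a variant of an inequality of Kosaki \cite{Ko}.

Section \ref{sec:pre} collects facts on compact Lie groups and computes two derivatives of $\Phi$. Section \ref{sec:index} proves the index estimate. The results on compact groups are proved in Section \ref{sec:compact}, and Theorems \ref{thm:or} and \ref{thm:nonor} in Section \ref{sec:general}. Section \ref{sec:moduli} restates the latter in terms of flat bundles.

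\section{Preliminaries}\label{sec:pre}

\subsection{Compact simple Lie groups}
Let $G$ be compact, connected and simple. A constant is \emph{absolute} if it depends neither on $G$ nor on $\Si$. Give $\fg$ the inner product $\langle\ ,\ \rangle$ equal to minus the Killing form. Put $\|\xi\|=\|\ad\xi\|$, and let $\|\ \|_*$ be the dual norm. We write $\|\ \|_1$ for the trace norm of an operator. Let $\Gamma$ be a standard Gaussian vector in $\fg$.

\begin{lm}\label{lm:lie}
\begin{enumerate}
\item For $s\in\fg$ we have $\|s\|_*\le\|\ad s\|_1\le2\|s\|_*$ and $h\|s\|\le\|\ad s\|_1$.
\item There is an absolute constant $\gamma$ with $\bE\|\Gamma\|\le\gamma$.
\item The exponential maps $\{\|\xi\|<\pi\}$ diffeomorphically onto $\{g\mid d(g,e)<\pi\}$, and on this set $d(e^\xi,e)=\|\xi\|$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The first inequality follows from $\langle s,\xi\rangle=-\tr(\ad s\,\ad\xi)$. Assume that $s$ lies in the positive chamber of a maximal abelian subalgebra $\ft$, and view the roots as vectors in $\ft$. Let $\theta$ be the highest root and $\rho$ the half sum of the positive roots. Then $\langle\theta,\theta\rangle=1/h$ and $\|\rho\|=\langle\theta,\rho\rangle=(h-1)/2h$. Hence $\|\ad s\|_1=4\langle\rho,s\rangle\le2\|s\|_*$, and
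$$
\|s\|=\langle\theta,s\rangle=\sum_\alpha\langle\alpha,\theta\rangle\alpha(s)\le\|\ad s\|_1/h .
$$

(2) We may discard finitely many algebras. The remaining ones lie in $\mathfrak u(N)$ by their defining representations, with $\langle\xi,\xi\rangle=a\tr(\xi^*\xi)$ and $a\ge N/2$. So $\Gamma$ is $a^{-1/2}$ times the orthogonal projection of a standard Gaussian vector in $\mathfrak u(N)$. The latter has expected operator norm $O(\sqrt N)$, and by Jensen's inequality the projection does not increase this expectation.

(3) For $\|\xi\|<\pi$, the operator $\ad\xi$ is the principal logarithm of $\Ad e^\xi$, and $\exp$ is a local diffeomorphism at $\xi$. Along a path of length $t$ from $e$, each unit vector of $\fg$ moves a spherical distance at most $t$, so the eigenvalues of $\Ad$ have arguments at most $t$. Thus a path of length less than $\pi$ cannot leave the image of the ball, and $\|\xi\|\le d(e^\xi,e)$ on the ball. The reverse inequality is clear.
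\end{proof}

\subsection{Smooth distance functions}
The gradient and Hessian of a function $F$ on a power of $G$ are defined by the first and second derivatives of $t\mapsto F(e^{ty}Y)$. For $\mu>0$ put
$$
\Psi_\mu(\xi)=\bE\|\xi+\mu\Gamma\|,\qquad \psi_\mu(e^\xi)=\Psi_\mu(\xi)\quad(\|\xi\|<\pi).
$$
The function $\Psi_\mu$ is smooth, convex and $\Ad$-invariant.

\begin{lm}\label{lm:smooth}
Let $d(g,e)<\pi$, and let $s$ be the gradient of $\psi_\mu$ at $g$.
\begin{enumerate}
\item $d(g,e)\le\psi_\mu(g)\le d(g,e)+\gamma\mu$.
\item $\|s\|_*\le1$. If $d(g,e)\ge2\gamma\mu$, then $\|s\|_*\ge1/2$.
\item The Hessian of $\psi_\mu$ at $g$ is positive semidefinite, with trace at most $\gamma/\mu$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows from Jensen's inequality and the triangle inequality. By continuity and invariance we may assume that $g=e^\xi$ with $\xi\in\ft$ regular. Both $s$ and $\nabla\Psi_\mu(\xi)$ are fixed by the maximal torus, so they lie in $\ft$ and are equal. As $\Psi_\mu$ is $1$-Lipschitz for $\|\ \|$, we get $\|s\|_*\le1$. Convexity gives $\langle s,\xi\rangle\ge\Psi_\mu(\xi)-\Psi_\mu(0)\ge\|\xi\|-\gamma\mu$, which proves (2).

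The heat equation gives $\Delta\Psi_\mu=\mu^{-1}\partial_\mu\Psi_\mu\le\gamma/\mu$. The Hessians of $\Psi_\mu$ and $\psi_\mu$ are invariant under the torus. Hence they are block diagonal for the root decomposition, agree on $\ft$, and are scalar on each root plane. Take $x$ in the plane of $\alpha$, and differentiate twice the constant functions $\Psi_\mu(\Ad(e^{tx})\xi)$ and $\psi_\mu(e^{tx}ge^{-tx})$. The two scalars come out as
$$
\frac{\alpha(s)}{\alpha(\xi)}\qquad\text{and}\qquad \frac{\alpha(s)}{\alpha(\xi)}\cdot\frac{\alpha(\xi)}2\cot\frac{\alpha(\xi)}2 .
$$
The first is nonnegative by convexity, and the additional factor in the second lies in $[0,1]$. This proves (3).
\end{proof}

\subsection{Representation varieties}\label{sec:variety}
Put $m=4$ and $w_0=[x_1,x_2][x_3,x_4]$ if $\Si$ is orientable. Put $m=3$ and $w_0=[x_1,x_2]x_3^2$ otherwise. Let $\Phi_0:G^m\to G$ be the corresponding map. Set $\ep_j=1$, except that $\ep_3=-1$ when $m=3$.

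Given unitaries $U_1,\dots,U_m$ on a Hilbert space $H$, define $V_1,\dots,V_{2m}:H^m\to H$ by
$$
(V_ku)_k=\begin{cases}(u_1,u_2,-U_1u_1,-U_2u_2,\ u_3,u_4,-U_3u_3,-U_4u_4),&m=4,\\
(u_1,u_2,-U_1u_1,-U_2u_2,\ u_3,U_3u_3),&m=3.\end{cases}
$$
Write $\re Z=(Z+Z^*)/2$ and $\im Z=(Z-Z^*)/2i$. For a self-adjoint operator $T$ on $H$, put
$$
D=\sum_kV_k=(1-\ep_jU_j)_{j=1}^m,\qquad Q(T)=\sum_{k<l}\im(V_k^*TV_l).
$$
There are at most $28$ terms in the last sum, so $\|Q(T)\|\le28\|T\|$.

Let $Y\in G^m$ and $y\in\fg^m$. In the product $\Phi_0(e^{ty}Y)$, move all exponentials to the left. This gives
$$
\Phi_0(e^{ty}Y)=e^{tV_1u}\cdots e^{tV_{2m}u}\,\Phi_0(Y),
$$
where $u_j=\Ad(g_j)y_j$ and $U_j=\Ad(g_j')$ for some $g_j,g_j'\in G$ depending on $Y$. For example, $u_1=y_1$, $u_2=\Ad(Y_1)y_2$, $U_1=\Ad(Y_1Y_2Y_1^{-1})$ and $U_2=\Ad([Y_1,Y_2]Y_1^{-1})$. The product of the exponentials is
$$
\exp\Big(tDu+\frac{t^2}2\sum_{k<l}[V_ku,V_lu]+O(t^3)\Big).
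$$
Take $H=\fg\otimes\C$, and extend real symmetric forms to Hermitian forms, which does not change their index. Suppose that a function $\psi$ has gradient $s$ and Hessian $P$ at $\Phi_0(Y)z^{-1}$, and write $\ad s=iT$. Since $\langle s,[v,v']\rangle=\langle[s,v],v'\rangle$, the function $Y\mapsto\psi(\Phi_0(Y)z^{-1})$ has, in the coordinates $u$,
\begin{equation}\label{eq:der}
\text{gradient } D^*s\quad\text{and Hessian } D^*PD+Q(T).
\end{equation}

\section{The index estimate}\label{sec:index}

We show that $Q(T)$ has many negative directions on which $D$ is small, provided that $TU_j$ is close to $\ep_jU_jT$. We first treat exact relations in a finite von Neumann algebra, and then pass to approximate ones.

\subsection{Exact relations}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Extend $\tau$ to the trace $\Tr$ on $M_k(\cN)$ with $\Tr1=k$. For a self-adjoint matrix $Z$ put $\nu(Z)=\Tr1_{[0,\infty)}(Z)$. If $p$ is a projection with $pZp\ge0$, then $p\wedge1_{(-\infty,0)}(Z)=0$. Hence
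$$
\nu(Z)=\max\{\Tr p\mid p\text{ a projection with } pZp\ge0\}.
$$
In particular $\nu$ is monotone, and $\nu(Y^*ZY)=\nu(Z)$ for invertible $Y$.

\begin{lm}\label{lm:handle}
For unitaries $U,W\in\cN$, let
$$
S=S(U,W)=\begin{pmatrix}1-U&1-W+U^*W\\-U&1-W\end{pmatrix}.
$$
For either choice of sign, $\int_{-\pi/2}^{\pi/2}\nu\big(\pm\im(e^{i\theta}S)\big)\,d\theta\le\pi$.
\end{lm}

\begin{proof}
We have $2\re S=(1-U,1-W)^*(1-U,1-W)\ge0$ and
$$
S=\begin{pmatrix}1&1-U^*\\0&1\end{pmatrix}\begin{pmatrix}0&U^*\\-U&0\end{pmatrix}\begin{pmatrix}1&-U^*(1-W)\\0&1\end{pmatrix}.
$$
So $S$ is invertible with spectrum in the closed right half plane, and its principal logarithm is defined. Join $U$ and $W$ to $1$ by smooth paths of unitaries. The derivative of $\Tr\log S$ is $\Tr(S^{-1}\dot S)$. This expression is additive over the three factors and vanishes for each of them. Since $S(1,1)$ has eigenvalues $\pm i$, we conclude that $\Tr\log S=0$.

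Fix the sign, and put $S_r=S+r^2\pm ir$ for small $r>0$. If $\cos\theta\ge r$, then $\pm\im(e^{i\theta}S_r)\ge\pm\im(e^{i\theta}S)$. Write $S_r=P^{1/2}(1+iB)P^{1/2}$ with $P=\re S_r$ positive invertible and $B$ self-adjoint. Then $\im(e^{i\theta}S_r)$ is congruent to $\sin\theta+B\cos\theta$, so
$$
\int_{-\pi/2}^{\pi/2}\nu\big(\pm\im(e^{i\theta}S_r)\big)\,d\theta=\pi\pm\Tr\arctan B .
$$
Along the path $P^{t/2}(1+iB)P^{t/2}$, the derivative of $\Tr\log$ is the real number $\Tr\log P$. Therefore $\Tr\arctan B=\im\Tr\log S_r$, which tends to $0$ with $r$. The angles with $\cos\theta<r$ form a set of measure $O(r)$, and the lemma follows.
\end{proof}

\begin{lm}\label{lm:sign}
Let $U_1,\dots,U_m,J\in\cN$ be unitaries with $J=J^*$ and $JU_j=\ep_jU_jJ$. If $p\in M_m(\cN)$ is a projection with $Dp=0$ and $pQ(J)p\ge0$, then $\Tr p\le m/2$.
\end{lm}

\begin{proof}
Split $u=(u',u'')$ with $u'=(u_1,u_2)$, and write $Du=D'u'+D''u''$. Put
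$$
S'=\sum_{k<l\le4}V_k^*JV_l+\frac12\sum_{k\le4}V_k^*JV_k,
$$
and define $S''$ in the same way from the indices greater than $4$. Then $2\re S'=D'^*JD'$, $2\re S''=D''^*JD''$, and
$$
Q(J)=(\im S'\oplus\im S'')+\im(D'^*JD'').
$$
On $\ker D$ we have $D''u''=-D'u'$. There the last term vanishes as a quadratic form, and $\re S'$ and $\re S''$ take equal values. So $\cos\theta\cdot Q(J)$ agrees on $\ker D$ with $\im(e^{i\theta}S')\oplus\im(e^{-i\theta}S'')$. For $|\theta|<\pi/2$ we obtain
\begin{equation}\label{eq:nu}
\Tr p\le\nu\big(\im(e^{i\theta}S')\big)+\nu\big(\im(e^{-i\theta}S'')\big).
\end{equation}

We have $S'=JS(U_1,U_2)$. Apply Lemma \ref{lm:handle} in the two corners of $\cN$ cut out by $(1\pm J)/2$. It shows that the first term on the right of \eqref{eq:nu} has average at most $1$ over $\theta$. If $m=4$, the same holds for the second term. If $m=3$, then $S''=JU_3$ is a unitary that anticommutes with $J$. So $\im(e^{-i\theta}S'')$ is conjugate to its negative, and it has zero kernel for all but countably many $\theta$. The second term then equals $1/2$ almost everywhere. Averaging \eqref{eq:nu} finishes the proof.
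\end{proof}

\subsection{Approximate relations}

\begin{lm}\label{lm:abs}
Let $T$ be a Hermitian matrix and $x$ a contraction, and put $\alpha=\|[T,x]\|_1$. Then $\|[\,|T|,x]\|_1\le3\alpha+4(\alpha\|T\|_1)^{1/2}$.
\end{lm}

\begin{proof}
Write $T=T_+-T_-$, and let $P$ be the support projection of $T_+$. Then
$$
\tr\big((1-P)xT_+x^*\big)=-\tr(T_-xPx^*)-\tr\big((1-P)[T,x]Px^*\big)\le\alpha .
$$
By the Cauchy--Schwarz inequality, $\|(1-P)xT_+\|_1\le(\alpha\|T\|_1)^{1/2}$. Replacing $x$ by $x^*$ gives the same bound for $T_+x(1-P)$. It remains to note that $|T|=2T_+-T$ and
$$
[T_+,x]=P[T,x]P+T_+x(1-P)-(1-P)xT_+ .\qedhere
$$
\end{proof}

\begin{pro}\label{pro:key}
There is an absolute constant $\kappa>0$ with the following property. Let $U_1,\dots,U_m$ be unitaries and $T\ne0$ a Hermitian operator on a finite-dimensional Hilbert space $H$. Suppose that $0<\eta\le\kappa$ and
$$
\|TU_j-\ep_jU_jT\|_1\le\kappa\eta\|T\|_1\qquad(j=1,\dots,m).
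$$
Then there is a contraction $N$ on $H^m$ with $\|DN\|\le\eta$ and $\tr(N^*Q(T)N)\le-\kappa\|T\|_1$.
\end{pro}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples, with $m$ fixed, $\|T\|_1=1$ and $\kappa\to0$. We omit the index of the sequence, and let $T$ act diagonally on powers of $H$. Write $T=J|T|$, where $J$ is a self-adjoint unitary commuting with $T$. Put
$$
F=D(\eta^2+D^*D)^{-1/2}=(F_1,\dots,F_m),\qquad R=1-F^*F=\eta^2(\eta^2+D^*D)^{-1}.
$$
Then $F$ and $R$ are contractions, and $\|DR\|\le\eta/2$.

\emph{Step 1: the commutators of $|T|$ with $U_j$ and $F_j$ tend to $0$ in trace norm.} On $H\oplus H$ put
$$
\tilde T=\begin{pmatrix}0&T\\T&0\end{pmatrix},\qquad \tilde U_j=U_j\oplus\ep_jU_j .
$$
Then $\|[\tilde T,\tilde U_j]\|_1\le2\kappa\eta$ and $|\tilde T|=|T|\oplus|T|$, so Lemma \ref{lm:abs} gives the claim for $U_j$. Form $\tilde D$ and $\tilde F$ from the $\tilde U_j$ as $D$ and $F$ are formed from the $U_j$. Then $F$ is a direct summand of $\tilde F$, and $\tilde F$ is a corner of $E(1+E^2)^{-1/2}$, where
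$$
E=\frac1\eta\begin{pmatrix}0&\tilde D^*\\ \tilde D&0\end{pmatrix},\qquad\|[\tilde T,E]\|_1\le4m\kappa .
$$
We have
$$
E(1+E^2)^{-1/2}=\frac2\pi\int_0^\infty\re\big(E+i\sqrt{1+t^2}\big)^{-1}dt .
$$
The resolvent identity therefore gives $\|[\tilde T,E(1+E^2)^{-1/2}]\|_1\le4m\kappa$. Another application of Lemma \ref{lm:abs} gives the claim for $F_j$.

\emph{Step 2: passage to the limit.} Fix a free ultrafilter. For a noncommutative $*$-polynomial $x$ in $U_j,F_j,J$, put $\tau(x)=\lim\tr(|T|x)$. By Step 1, $\|[\,|T|,x]\|_1\to0$, so $\tau$ is a tracial state. Its GNS representation is by bounded operators, and these generate a von Neumann algebra $\cN$ on which $\tau$ is a faithful normal trace.

In $\cN$, the $U_j$ are unitary, $J$ is a self-adjoint unitary, $F$ is a contraction, and $DR=0$. Moreover $JU_j=\ep_jU_jJ$ in $\cN$, because
$$
(JU_j-\ep_jU_jJ)|T|=(TU_j-\ep_jU_jT)-J[\,|T|,U_j]
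$$
tends to $0$ in trace norm.

\emph{Step 3: construction of $N$.} Let $p\in M_m(\cN)$ be the support projection of $R$. Then $1-p$ is dominated by the support of $F^*F$, which is equivalent to the support of $FF^*\in\cN$. Hence
\begin{equation}\label{eq:count}
\Tr p\ge m-1>m/2 .
\end{equation}
Also $Dp=0$. By Lemma \ref{lm:sign}, $pQ(J)p$ is not positive, so neither is $Z=RQ(J)R$. Choose a real polynomial $q$ with $|q|\le1$ on $[-28,28]$ and $\Tr(q(Z)Zq(Z))<0$.

In each term of the sequence define $N=R\,q(RQ(J)R)$. This is a contraction with $\|DN\|\le\eta$, and its entries are fixed $*$-polynomials. By Step 1 we may move $|T|$ past $V_lN$, which gives
$$
\lim\tr(N^*Q(T)N)=\lim\tr\big(|T|\,N^*Q(J)N\big)=\Tr(q(Z)Zq(Z))<0 .
$$
Since $\kappa\to0$, some terms of the sequence are not counterexamples. This is a contradiction.
\end{proof}

\subsection{Critical points}
For $\mu>0$ put
$$
\eta=\Big(\frac{\kappa\mu}{8\gamma}\Big)^{1/2},\qquad\lambda=\frac{\kappa\eta}4,\qquad\sigma=\frac{32\gamma\lambda}\kappa .
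$$
Both $\lambda$ and $\sigma$ are absolute multiples of $\sqrt\mu$. Assume that $\mu$ is so small that $\eta\le\kappa$. Given $X\in G^m$ and $z\in G$, define
$$
\Omega=\{Y\in G^m\mid d(Y,X)<1,\ d(\Phi_0(Y),z)<1\},
$$
$$
\cF(Y)=\psi_\mu(\Phi_0(Y)z^{-1}),\qquad\cB(Y)=\sum_{j=1}^m\psi_\sigma(Y_jX_j^{-1})\qquad(Y\in\Omega).
$$
Put $c=\kappa/56$.

\begin{pro}\label{pro:index}
Let $0\le\lambda'\le\lambda$, and let $Y\in\Omega$ be a critical point of $\cF+\lambda'\cB$ with $d(\Phi_0(Y),z)\ge2\gamma\mu$. Then its index is at least $ch$.
\end{pro}

\begin{proof}
Let $s$ be the gradient of $\psi_\mu$ at $\Phi_0(Y)z^{-1}$, and write $\ad s=iT$. By Lemmas \ref{lm:lie} and \ref{lm:smooth}, $\|T\|_1\ge1/2$. Each component of the gradient of $\cB$ has dual norm at most $1$. As $Y$ is critical, \eqref{eq:der} gives $\|(1-\ep_jU_j^*)s\|_*\le\lambda$. Therefore
$$
\|TU_j-\ep_jU_jT\|_1=\|\ad((1-\ep_jU_j^*)s)\|_1\le2\lambda\le\kappa\eta\|T\|_1 .
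$$
Let $N$ be given by Proposition \ref{pro:key}. By \eqref{eq:der} and Lemma \ref{lm:smooth}, the Hessian at $Y$ is
$$
\cH=Q(T)+D^*PD+\lambda'P',
$$
where $P,P'\ge0$, $\tr P\le\gamma/\mu$ and $\tr P'\le4\gamma/\sigma$. Hence
$$
\tr(N^*\cH N)\le-\kappa\|T\|_1+\frac{\eta^2\gamma}\mu+\frac{4\lambda\gamma}\sigma=-\kappa\|T\|_1+\frac\kappa4\le-\frac\kappa2\|T\|_1 .
$$
On the other hand $\cH\ge-28\|T\|$, and $N$ is a contraction. So the left side is at least $-28\|T\|$ times the index. The result follows from $\|T\|_1\ge h\|T\|$.
\end{proof}

\section{Compact case}\label{sec:compact}

\subsection{Lifting}
Let $0<\delta\le\delta_0$, take $\mu=\delta/(10\gamma)$, and put $\cE=\cF+\lambda\cB$. Since $\lambda\sigma$ is an absolute multiple of $\delta$, there is an absolute constant $C_1\ge1$ such that $\cE(X)\le C_1\delta$ whenever $d(\Phi_0(X),z)\le\delta$. We also have
\begin{equation}\label{eq:E}
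\cE(Y)\ge d(\Phi_0(Y),z)+\lambda\,d(Y,X).
\end{equation}
Choose the absolute constant $\delta_0$ so that $\eta\le\kappa$, and so that both distances in \eqref{eq:E} are at most $1/2$ on $\{\cE\le3C_1\delta\}$. This set is then compact.

\begin{lm}\label{lm:compress}
Let $k+2\le ch$, $a\ge3\gamma\mu$, $b\le2C_1\delta$ and $0<\theta\le C_1\delta$. Let $\varphi:D^k\to\{\cE\le b\}$ be a map with $\cF\circ\varphi\le a$ on $S^{k-1}$. Then $\varphi$ is homotopic within $\{\cE\le b+\theta\}$, relative to $S^{k-1}$, to a map into $\{\cF\le a+\theta\}$.
\end{lm}

\begin{proof}
Since $\cF\le\cE$, we may assume $a+\theta<b$. By Sard's theorem there is an interval $[b',b'']\subset(b,b+\theta)$ of regular values of $\cE$. On $\{\cE<b''\}$ consider the $C^2$ function
$$
F_t=\cF+t(\cE-b')_+^3 .
$$
For large $t$, the set $\{F_t\le b+\theta\}$ is compact. The map $\varphi$ has $F_t\le b$ on $D^k$ and $F_t\le a$ on $S^{k-1}$.

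At a critical point of $F_t$ we have $\nabla\cF+\beta\nabla\cE=0$, where $\beta=3t(\cE-b')_+^2$. The gradient of $\cE$ is bounded away from zero on $\{b'\le\cE\le b''\}$, so $\beta$ is bounded independently of $t$. Thus $F_t-\cF=O(t^{-1/2})$ at critical points. Fix $t$ so large that every critical point with $F_t\ge a+\theta/4$ has $\cF\ge a$, and hence $d(\Phi_0(Y),z)\ge2\gamma\mu$.

Such a point is critical for $\cF+\lambda'\cB$, where $\lambda'=\lambda\beta/(1+\beta)$. The Hessian of $F_t$ there is $1+\beta$ times the Hessian of this function, plus a form of rank at most one. By Proposition \ref{pro:index}, its index is at least $ch-1\ge k+1$.

Approximate $F_t$ in the $C^2$ topology by a smooth Morse function $F$. If the approximation is close enough, all critical points of $F$ with values in $[a+\theta/2,b+\theta/2]$ have index at least $k+1$. Choose regular values $a_1\in(a+\theta/2,a+3\theta/4)$ and $b_1\in(b+\theta/4,b+\theta/2)$. Then $\{F\le b_1\}$ is obtained from $\{F\le a_1\}$, up to homotopy, by attaching cells of dimension at least $k+1$. So $\varphi$ can be deformed into $\{F\le a_1\}$ relative to its boundary, and $\cF\le F_t\le a+\theta$ on that set.
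\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We change only the first $m$ coordinates of $X$. The remaining factors of $w$, and any variables in conjugacy classes, can be moved into $z$. So we may assume that $\Phi=\Phi_0$. It is enough to find $Y$ with
\begin{equation}\label{eq:half}
Y=X\text{ on }L,\qquad d(\Phi_0\circ Y,z)\le\delta/2,\qquad d(X,Y)\le C_2\sqrt\delta,
\end{equation}
for an absolute constant $C_2$. Repeating this with $\delta/2,\delta/4,\dots$ then gives a uniformly convergent sequence whose limit is the required map.

For $p\in K$, let $\cF_p$ and $\cE_p$ be the functions attached to $X(p)$ and $z(p)$. Put $\theta=\gamma\mu/(3\dim K+3)$. Subdivide $K$ so finely that the following holds for any $p,p'$ in a common simplex: on $\{\cE_p\le3C_1\delta\}$, the functions $\cF_{p'}$ and $\cE_{p'}$ are defined and differ from $\cF_p$ and $\cE_p$ by at most $\theta$.

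We construct a homotopy $X_t$, with $X_0=X$ and constant on $L$, by induction over the skeleta. On the union of $L$ and the $j$-skeleton we require
$$
\cE_p(X_t(p))\le C_1\delta+3(j+1)\theta,\qquad\cF_p(X_1(p))\le3\gamma\mu+3(j+1)\theta .
$$
Both conditions hold on $L$, where $\cF_p(X(p))=\psi_\mu(e)\le\gamma\mu$. Let $\Delta$ be a $j$-simplex not in $L$, and fix $p_0\in\Delta$. The homotopy is already defined on
$$
\Delta\times\{0\}\ \cup\ \partial\Delta\times[0,1],
$$
which is a $j$-disc with boundary $\partial\Delta\times\{1\}$. Apply Lemma \ref{lm:compress} to this disc, for the functions at $p_0$, with
$$
a=3\gamma\mu+(3j+1)\theta,\qquad b=C_1\delta+(3j+1)\theta .
$$
This extends the homotopy over $\Delta\times[0,1]$ at a cost of $\theta$. Passing from $p_0$ back to $p$ costs another $\theta$, which completes the induction.

The map $Y=X_1$ satisfies $\cF_p(Y(p))\le4\gamma\mu<\delta/2$ and $\cE_p(Y(p))\le2C_1\delta$. By \eqref{eq:E}, $d(X,Y)\le2C_1\delta/\lambda$, which is an absolute multiple of $\sqrt\delta$. This proves \eqref{eq:half}.
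\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hlp}]
Let $z:K\times[0,1]\to G$ be given, with a lift over $K\times\{0\}\cup L\times[0,1]$. Subdivide $K$ and $[0,1]$ so that $z$ varies by at most $\delta_0$ on each prism $\Delta\times[t_i,t_{i+1}]$. There is a retraction of $K\times[t_i,t_{i+1}]$ onto $K\times\{t_i\}\cup L\times[t_i,t_{i+1}]$ that preserves each prism. Compose it with the lift constructed so far, apply Theorem \ref{thm:lift}, and continue with the next interval.
\end{proof}

\subsection{Local connectedness}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
(1) Fix a point $X$ in the image of the sphere, and write the sphere as $p\mapsto e^{\xi(p)}X$ with $\sum_j\|\xi_j(p)\|\le\varepsilon$. Extend it over the disc by $tp\mapsto e^{t\xi(p)}X$. Each letter occurs twice in $w$. Hence the operator
$$
\Theta(t)=\Ad\big(\Phi(e^{t\xi(p)}X)z^{-1}\big)
$$
satisfies $\|\Theta''\|\le4\varepsilon^2$. As $\Theta(0)=\Theta(1)=1$, we get $\|\Theta(t)-1\|\le\varepsilon^2/2$. The path $\Phi(e^{t\xi(p)}X)$ has length at most $2\varepsilon<\pi$, so Lemma \ref{lm:lie}(3) shows that it stays within $\varepsilon^2$ of $z$. Theorem \ref{thm:lift} for $(D^{k+1},S^k)$ now gives a disc in the fiber of diameter at most $2(1+C)\varepsilon$.

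(2) Lift two nearby representations to nearby tuples in the universal cover of $G$. The values of $\Phi$ at these tuples are central and less than $\pi$ apart, hence equal. The metric on the universal cover is the maximum of the metrics on its simple factors. So it suffices to treat the fibers of $\Phi$ over central elements of simply connected simple groups. Part (1) with $k=0$ applies when $ch\ge3$. Only finitely many fibers remain. Each is a compact real algebraic set, hence triangulable, and hence uniformly locally path connected.
\end{proof}

\section{General case}\label{sec:general}

\subsection{Admissible algebras}
From now on, norms are $C^*$-norms.

\begin{df}\label{df:adm}
A \emph{noncommutative CW complex} of dimension at most $r$ \cite{ELP1} is an algebra $B=B^r$ obtained from $B^{-1}=0$ by the steps
$$
B^j=\{(b,f)\in B^{j-1}\oplus C(D^j,F_j)\mid f|_{S^{j-1}}=\beta_j(b)\},\qquad j=0,\dots,r .
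$$
Here $F_j$ is a finite-dimensional $C^*$-algebra, possibly zero, and $\beta_j:B^{j-1}\to C(S^{j-1},F_j)$ is a unital $*$-homomorphism. The \emph{rank} of $B$ is the least size of a matrix summand of the $F_j$. A unital $C^*$-algebra $A$ is \emph{admissible} if it has no nonzero finite-dimensional representation and is the limit of a sequence $A_1\to A_2\to\cdots$ of such complexes, with unital maps and bounded dimension.
\end{df}

The ranks of the $A_i$ tend to infinity. Indeed, the spaces of unital $*$-homomorphisms $A_i\to M_{n!}$ are compact and have empty inverse limit, so they are eventually empty.

Call an element \emph{traceless} if every tracial state vanishes on it. By the Hahn--Banach theorem, the traceless elements form the closed span of the commutators. An element of a noncommutative CW complex is traceless if it has trace zero in every irreducible representation. The irreducible representations of $B^j$ are those of $B^{j-1}$ together with the evaluations, in a summand of $F_j$, at interior points of $D^j$.

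\begin{fact}[\cite{HS}]\label{fact:det}
Let $\tau$ be a tracial state on a unital $C^*$-algebra $B$, extended to matrices without normalization. For a piecewise smooth path $g$ of unitaries, put $\Delta_\tau(g)=\int\tau(\dot gg^{-1})\,dt$. This number depends only on the homotopy class of $g$ relative to its ends, so it is defined for continuous paths. It is additive under concatenation and under pointwise multiplication. A loop representing $x\in K_0(B)=\pi_1(U_\infty(B))$ has $\Delta_\tau=2\pi i\,\tau_*(x)$.
\end{fact}

In particular, a short path from $1$ to $e^f$, with $f$ small, has $\Delta_\tau=\tau(f)$. For a path $X$ in $U(B)^M$ we have
\begin{equation}\label{eq:det}
\Delta_\tau(\Phi\circ X)=\begin{cases}0,&\Si\text{ orientable},\\ 2\sum_{j\ge3}\Delta_\tau(X_j),&\Si\text{ nonorientable}.\end{cases}
\end{equation}

\begin{pro}\label{pro:open}
Let $A$ be admissible, $k\ge0$ and $\varepsilon>0$. There is $\delta>0$ with the following property. Let $X:D^k\to U(A)^M$ and $f:D^k\to A$ be continuous, with $f^*=-f$, $\|f\|\le\delta$ and $f=0$ on $S^{k-1}$. If $\Si$ is orientable, assume that all values of $f$ are traceless. Then there is a continuous map $Y:D^k\to U(A)^M$ with
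$$
\Phi(Y)=e^f\Phi(X),\qquad Y=X\text{ on }S^{k-1},\qquad\|Y_j-X_j\|\le\varepsilon .
$$
\end{pro}

\begin{proof}
If $\Si$ is nonorientable, first replace $X_3$ by $e^{f/2}X_3$. The logarithm of the remaining error is $O(\delta)$, vanishes on $S^{k-1}$, and is traceless by \eqref{eq:det}. So in both cases we may assume that $f$ is traceless.

\emph{Step 1: building blocks.} Let $B=B^r$ have rank at least $(k+r+2)/c$, and let $X$ and $f$ take values in $B$. We show by induction on $j$ that, for small $\delta$, the image in $B^j$ of the equation
\begin{equation}\label{eq:xi}
\Phi(e^\xi X)=e^f\Phi(X)
\end{equation}
has a solution $\xi=(\xi_1,\dots,\xi_M)$ that is continuous, skew-adjoint, traceless, zero on $S^{k-1}$, and of norm at most $\omega_j(\delta)$. Here $\omega_j(\delta)\to0$ as $\delta\to0$, and $\omega_j$ does not depend on $B$. We take $\omega_{-1}=0$.

In a summand $M_n$ of $F_j$, the data $X$ and $f$ are matrix functions on the disc $K=D^k\times D^j$. The solution in $B^{j-1}$ and the condition on $S^{k-1}$ prescribe an $\mathfrak{su}(n)^M$-valued solution of \eqref{eq:xi} on $\partial K$. Extend it to a map $\xi^0:K\to\mathfrak{su}(n)^M$ with the same bound. As $K$ is contractible, each coordinate of $X$ is a continuous scalar times an $SU(n)$-valued map. The scalars cancel in \eqref{eq:xi}, so we may assume that $X$ takes values in $SU(n)^M$.

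The map $e^{\xi^0}X$ solves the equation on $\partial K$, and solves it up to $O(\delta+\omega_{j-1}(\delta))$ on $K$. On $\mathfrak{su}(n)$, the operator norms of $\xi$ and $\ad\xi$ agree up to a factor $2$. Theorem \ref{thm:lift} therefore gives an exact solution $e^\xi X$ with $\xi\in\mathfrak{su}(n)^M$, with $\xi=\xi^0$ on $\partial K$, and with $\|\xi\|=O\big((\delta+\omega_{j-1}(\delta))^{1/2}\big)$. This completes the induction.

\emph{Step 2: the limit.} Let $r$ bound the dimensions of the $A_i$. For large $i$ we can approximate $X$ and $f$, as closely as we wish, by the images of maps $X^i$ and $f^i$ with values in $A_i$. We can arrange that $X^i$ is unitary and that $f^i$ is skew-adjoint, traceless in $A_i$, zero on $S^{k-1}$, and of norm at most $2\delta$. For $f^i$, use a partition of unity, approximate finitely many values of $f$ by sums of commutators from $A_i$, and then increase $i$.

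Step 1 gives a solution $\xi$ for $(X^i,f^i)$. Map it to $A$, and put $X'=e^\xi X$. Then $X'=X$ on $S^{k-1}$, $\|X'_j-X_j\|\le\omega_r(2\delta)$, and
$$
e^f\Phi(X)=e^{f'}\Phi(X'),
$$
where $f'$ is as small as we wish and vanishes on $S^{k-1}$. It is also traceless, because the short path $e^{tf}\Phi(X)\Phi(e^{t\xi}X)^{-1}$ has $\Delta_\tau=0$ by \eqref{eq:det}. So the argument can be repeated for $(X',f')$. Choose the successive bounds $\delta=\delta_1,\delta_2,\dots\to0$ so that $\sum\omega_r(2\delta_i)\le\varepsilon$. The resulting maps converge uniformly to the required $Y$.
\end{proof}

Apply the proposition with $k=1$ to the path $e^{t\xi}X$ between two nearby representations. In the orientable case its error is traceless by \eqref{eq:det}. It follows that $\holA$ is locally path connected, so its components and path components agree.

We also need the following standard stability property.

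\begin{lm}\label{lm:stable}
If $A$ is admissible, then $U(A)\to U_\infty(A)$ is a weak homotopy equivalence. In particular $\pi_k(U(A))\cong K_{k+1}(A)$.
\end{lm}

\begin{proof}
Let $B$ be a complex of dimension at most $r$ and rank $n$, and let $k+r\le2n$. The pairs $(U(Nn'),U(n'))$ are $2n$-connected for $n'\ge n$. So any map $(D^k,S^{k-1})\to(U(M_N(B)),U(B))$ can be deformed into $U(B)$, working successively over the discs $D^k\times D^j$ relative to their boundaries. Homotopy groups of unitary groups commute with inductive limits, and the ranks of the $A_i$ tend to infinity.
\end{proof}

\subsection{Comparison with the mapping space}
Write $U=U(A)$, and let
$$
\cX=\{(X,g)\mid X\in U^M,\ g:[0,1]\to U,\ g(0)=1,\ g(1)=\Phi(X)\}
$$
be the homotopy fiber of $\Phi$. The surface $\Si$ is obtained by attaching a disc along $w$ to a wedge of $M$ circles. Hence $\cX$ is a model for $\Map_*(\Si,BU)$, and \eqref{eq:B} corresponds to the inclusion of the pairs with $g$ constant.

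If $\Si$ is nonorientable, put $\cX^0=\cX$. If $\Si$ is orientable, let $\cX^0$ consist of the pairs with $\Delta_\tau(g)=0$ for all tracial states $\tau$. By \eqref{eq:det}, this is a union of components of $\cX$.

\begin{thm}\label{thm:weak}
The inclusion $\holA\subset\cX^0$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
Let $k\ge0$, and let $(X,g):D^k\to\cX^0$ map $S^{k-1}$ into $\holA$. We deform it into $\holA$ relative to $S^{k-1}$. Regard $g$ as a path in $U(C(D^k,A))$ that is constant over $S^{k-1}$. After a small deformation it is piecewise smooth.

If $\Si$ is orientable, put $Z(t)=\int_0^t\dot gg^{-1}$. The values of $Z(1)$ are traceless, by the definition of $\cX^0$. Replace $g(t)$ by
$$
\exp\big(tZ(1)-Z(t)\big)\,g(t).
$$
Scaling the exponent shows that this is a deformation relative to the ends and to $S^{k-1}$. For the new path, $\dot gg^{-1}$ is traceless at all times.

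Take a small $\varepsilon$, and let $\delta$ be given by Proposition \ref{pro:open}. Choose $1=t_0>t_1>\dots>t_N=0$ so that $g$ varies by much less than $\min(\varepsilon,\delta)$ on each interval. The elements $f_i=\log(g(t_{i+1})g(t_i)^{-1})$ vanish on $S^{k-1}$, and they are traceless in the orientable case. Starting from $X(t_0)=X$, the proposition gives successively maps $X(t_i)$ with $\Phi(X(t_i))=g(t_i)$. They equal $X$ on $S^{k-1}$, and consecutive ones differ by at most $\varepsilon$.

Join these maps by short exponential paths to obtain $X(t)$ for $t\in[0,1]$. The path $\Phi(X(t))$ is uniformly close to $g(t)$, and agrees with it at the ends and over $S^{k-1}$. So we may deform $g$ to this path. Finally, the pairs
$$
\big(X(s),\ t\mapsto\Phi(X(st))\big),\qquad 1\ge s\ge0,
$$
give a deformation into $\holA$ that is constant on $S^{k-1}$.
\end{proof}

By Lemma \ref{lm:stable}, the weak homotopy type of $\cX$ is unchanged if $U$ is replaced by $U_\infty(A)$. It remains to compute this type.

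\subsection{Orientable surfaces}\label{sec:or}

\begin{proof}[Proof of Theorem \ref{thm:or}]
In $M_2(A)$, conjugate $X_2\oplus1,X_4\oplus1,\dots$ by a path of scalar rotations until they become $1\oplus X_2,1\oplus X_4,\dots$. Leave the odd coordinates fixed. At the end all the commutators in $w$ are trivial, so this gives a null-homotopy of $\Phi$ in $U(M_2(A))$. Hence $\cX$ is weakly equivalent to $U^{2\ell}\times\Omega U$.

The loop attached to $(X,g)$ is $g$ followed by the null-homotopy. Call its class $\deg(X,g)\in K_0(A)$. By \eqref{eq:det}, the null-homotopy has $\Delta_\tau=0$. So Fact \ref{fact:det} gives
$$
\Delta_\tau(g)=2\pi i\,\tau_*(\deg(X,g)).
$$
Thus $\cX^0$ is the union of the components whose degree lies in $\Inf(A)$. The theorem follows from Theorem \ref{thm:weak}, Lemma \ref{lm:stable} and Bott periodicity.
\end{proof}

\subsection{Nonorientable surfaces}

\begin{proof}[Proof of Theorem \ref{thm:nonor}]
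The first assertion is Theorem \ref{thm:weak}. Rotating the coordinates into different diagonal blocks shows that, in $U_\infty(A)$, the map $\Phi$ is homotopic to $X\mapsto(X_3\cdots X_M)^2$. Use $X_3\cdots X_M$ as a coordinate in place of $X_3$. Then $\cX$ is weakly equivalent to the product of $U^{M-1}$ and the homotopy fiber of the squaring map of $U_\infty(A)$. This fiber is $\Map_*(\mathbb{RP}^2,BU_\infty(A))$, whose homotopy groups are the groups $K_k(A;\Z/2\Z)$.
\end{proof}

\section{Moduli spaces of flat principal $U(A)$-bundles}\label{sec:moduli}

Let $A$ be admissible, and let $P$ be a principal $U(A)$-bundle over $\Si$. Equivalently, $P$ is a bundle of Hilbert $A$-modules with fiber $A$. Let $\cM(P)$ be the moduli space of flat structures on $P$, that is, the space of conjugacy classes of representations whose associated bundle is isomorphic to $P$.

By Lemma \ref{lm:stable}, $BU(A)$ is weakly equivalent to a connected $H$-space. So based and free homotopy classes of maps from $\Si$ agree, and the isomorphism classes of bundles are the components of $\cX$. In particular, a bundle over an orientable surface has a degree $\deg P\in K_0(A)$, defined in Section \ref{sec:or}. Theorem \ref{thm:weak} now takes the following form.

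\begin{thm}
Let $\Si$ be closed and orientable of genus at least two. Then $\cM(P)$ is nonempty if and only if $\tau_*(\deg P)=0$ for every tracial state $\tau$ of $A$, and it is connected when nonempty.
\end{thm}

\begin{thm}
Let $\Si$ be closed and nonorientable with $\chi(\Si)<0$. Then $\cM(P)$ is nonempty and connected for every $P$.
\end{thm}

The condition on the degree is the one imposed by Chern--Weil theory. For $A=M_n$ it reads $\deg P=0$, and the two statements become the theorems of \cite{HL1} for $U(n)$.

\begin{rem}
The hypothesis $\chi(\Si)<0$ enters through the strict inequality in \eqref{eq:count}, which becomes an equality for the torus and the Klein bottle. Our arguments say nothing about these two surfaces. They also leave open the case of purely infinite $C^*$-algebras and of II$_1$ factors, where no approximation by matrix-valued functions is available.
\end{rem}

\begin{thebibliography}{KLLR}

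\bibitem[AS]{AS} A.A. Agrachev and A.V. Sarychev, {\em Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 635--690.

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin, and E. Meinrenken, {\em Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem[AB]{AB} M.F. Atiyah and R. Bott, {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[ELP1]{ELP1} S. Eilers, T.A. Loring, and G.K. Pedersen, {\em Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.

\bibitem[ELP2]{ELP2} S. Eilers, T.A. Loring, and G.K. Pedersen, {\em Morphisms of extensions of $C^*$-algebras: pushing forward the Busby invariant}, Adv. Math. \textbf{147} (1999), 74--109.

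\bibitem[El]{El} G.A. Elliott, {\em An invariant for simple $C^*$-algebras}, Canadian Mathematical Society 1945--1995, Vol. 3, Ottawa, 1996, 61--90.

\bibitem[G]{G} W.M. Goldman, {\em Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem[GL]{GL} G. Gong and H. Lin, {\em Almost multiplicative morphisms and almost commuting matrices}, J. Operator Theory \textbf{40} (1998), 217--275.

\bibitem[GLN]{GLN} G. Gong, H. Lin, and Z. Niu, {\em A classification of finite simple amenable $\mathcal Z$-stable $C^*$-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020).

\bibitem[HS]{HS} P. de la Harpe and G. Skandalis, {\em D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984), 241--260.

\bibitem[HL1]{HL1} N.-K. Ho and C.-C.M. Liu, {\em Connected components of spaces of surface group representations II}, Int. Math. Res. Not. (2005), no. 16, 959--979.

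\bibitem[HL2]{HL2} N.-K. Ho and C.-C.M. Liu, {\em Yang--Mills connections on nonorientable surfaces}, Comm. Anal. Geom. \textbf{16} (2008), 617--679.

\bibitem[Ka]{Ka} D. Kazhdan, {\em On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem[Ko]{Ko} H. Kosaki, {\em On the continuity of the map $\varphi\to|\varphi|$ from the predual of a $W^*$-algebra}, J. Funct. Anal. \textbf{59} (1984), 123--131.

\bibitem[KLLR]{KLLR} T.C. Kwok, L.C. Lau, Y.T. Lee, and A. Ramachandran, {\em The Paulsen problem, continuous operator scaling, and smoothed analysis}, Proc. 50th ACM Symposium on Theory of Computing, 2018, 182--189.

\bibitem[Li]{Li} J. Li, {\em The space of surface group representations}, Manuscripta Math. \textbf{78} (1993), 223--243.

\bibitem[Ra]{Ra} D.A. Ramras, {\em Yang--Mills theory over surfaces and the Atiyah--Segal theorem}, Algebr. Geom. Topol. \textbf{8} (2008), 2209--2251.

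\bibitem[Vo]{Vo} D. Voiculescu, {\em Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\bibitem[Wh]{Wh} S. White, {\em Abstract classification theorems for amenable $C^*$-algebras}, Proceedings of the International Congress of Mathematicians 2022, EMS Press, 2023.

\bibitem[Wi]{Wi} R. Willett, {\em Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants}, arXiv:2408.13350.

\end{thebibliography}
\end{document}
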